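\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Remark}[Lemma]{Remark}

\def\HH{\mathbb H}
\def\Z{\mathbb Z}
\def\cS{\mathcal S}
\def\MM{\mathscr M}
\def\ee{\mathbf e}
\def\new{\mathrm{new}}
\def\SL{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\def\JS#1#2{\left(\frac{#1}{#2}\right)}
\def\SM#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[A short proof of Yang's isomorphism]{A short proof of Yang's
isomorphism for modular forms of half-integral weights on $\SL(2,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F37; secondary 11F20, 11F25}

\begin{abstract}
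We give a short proof of Yang's theorem that the Shimura correspondence
identifies $\eta^rM_s(\SL(2,\Z))$, as a Hecke module, with a quadratic
twist of an Atkin--Lehner eigenspace of newforms of level $6$, or of
level $2$ when $3\mid r$. The traces in half-integral weight are obtained
from the residue theorem, and their elliptic terms are evaluated by one
Euler product. The parabolic terms are never evaluated, because they do
not depend on $s$ and both spaces vanish when $s=2$.
\end{abstract}
\maketitle

\section{Introduction}

Let
$$
 \eta(\tau)=q^{1/24}\prod_{m\ge1}(1-q^m),\qquad q=e^{2\pi i\tau},
$$
be the Dedekind eta function. After a rescaling of $\tau$, its odd powers
are modular forms of half-integral weight in the sense of Shimura
\cite{Shimura}. To a cuspidal Hecke eigenform of weight $k+1/2$, $k\ge2$,
Shimura attached an eigenform of weight $2k$ whose eigenvalue for $T_p$ is
the given eigenvalue for $T_{p^2}$. Which eigenforms arise from a given
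space, and how often, is a separate question. Niwa \cite{Niwa} and Kohnen
\cite{Kohnen} answered it for several families of spaces by comparing
traces.

This paper concerns the following family. Let $r$ be odd with $0<r<24$,
let $s\ge0$ be even, and let $M_s(1)$ be the space of modular forms of
weight $s$ on $\SL(2,\Z)$. Put $N=6/(r,3)$ and
$$
 \cS_{r,s}=\{\eta(4N\tau)^rf(4N\tau):f\in M_s(1)\}.
$$
These are cusp forms of weight $r/2+s$, level $16N^2$ and character
$\JS{2N}\cdot$. They occur in the study of partition congruences. Garvan
\cite{Garvan} proved their Hecke invariance, and Guo and Ono \cite{GuoOno}
found the Shimura lifts in some one-dimensional cases. The general answer
is due to Yang \cite{Yang}. Write $S_{2k}^\new(6,\epsilon_2,\epsilon_3)$
and $S_{2k}^\new(2,\epsilon_2)$ for the parts of the new subspaces of
levels $6$ and $2$ on which each Atkin--Lehner involution $W_p$ acts by
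$\epsilon_p$. The Hecke operators considered are those at primes $p\nmid N$.

\begin{Theorem}[Yang]\label{thm:1}
If $3\nmid r$ and $(r,s)\ne(1,0)$, then the Shimura correspondence gives
an isomorphism of Hecke modules
$$
 \cS_{r,s}\simeq S_{r+2s-1}^\new\left(6,-\JS8r,-\JS{12}r\right)
 \otimes\JS{12}\cdot.
$$
\end{Theorem}

\begin{Theorem}[Yang]\label{thm:2}
If $3\mid r$ and $(r,s)\ne(3,0)$, then the Shimura correspondence gives an
isomorphism of Hecke modules
$$
 \cS_{r,s}\simeq S_{r+2s-1}^\new\left(2,-\JS8{r/3}\right)
 \otimes\JS{-4}\cdot.
$$
\end{Theorem}

\begin{Corollary}
Every system of Hecke eigenvalues in $\cS_{r,s}$ has multiplicity one.
\end{Corollary}

\begin{Remark}
The two excluded pairs are not mentioned in the statements of \cite{Yang},
but they have to be left out. For them $\cS_{r,s}$ is spanned by the theta
series $\eta(24\tau)$ or $\eta(8\tau)^3$, while the right-hand side is zero.
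\end{Remark}

Yang's proof starts from Shimura's general trace formula
\cite{ShimuraTrace}. It evaluates the parabolic terms with generalized
Bernoulli numbers, divides the elliptic terms into fourteen cases, and
reassembles them for each residue modulo $24$ of the index of the Hecke
operator. Two of the eight residues are written out, and the proof of
Theorem \ref{thm:2} is omitted. Later, Ahlgren, Andersen and Dicks
\cite{AAD} used theta kernels to construct Hecke-equivariant maps into
these spaces of newforms, also at higher level. Their lifting theorems do
not assert bijectivity. Williams \cite{Williams} has recently derived a
Kohnen--Zagier formula, taking the isomorphism from \cite{Yang}.

We also compare traces, and we prove both theorems at once. Three changes
remove most of the work.
\begin{enumerate}
\item Shimura's trace formula is replaced by the residue theorem on the
 $j$-line, applied to an explicit kernel.
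\item Terms that do not depend on $s$ are not evaluated. They must cancel,
 since both spaces are zero when $s=2$.
\item The sum of the multiplier over elliptic classes is turned into a mean
 over residue classes. It then factors over the primes, so the conditions
 at $2$ and at $3$ never have to be combined. Each such sum gives terms of
 the integral weight trace formula directly.
\end{enumerate}
Besides textbook facts on $\eta$, Hecke operators and binary quadratic
forms, we use only Atkin--Lehner theory and the Eichler--Selberg formula
in integral weight.

Several ingredients are borrowed. The use of residues to compute traces
goes back to Eichler \cite{Eichler}. Our kernel is the generating function
of Duke and Jenkins \cite{DJ} with a power of $\eta$ inserted, and Zagier
\cite{Zagier} restricts a Hecke sum of such a kernel to the diagonal.
Getting a class number relation from a zero space of forms is familiar
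from the Kronecker--Hurwitz relation. The congruence \eqref{eq:square},
its use with genus theory, and the identity \eqref{eq:A} appear in
\cite{Yang}, following \cite{Kohnen}. The material of Section
\ref{sec:prelim} is also in \cite{Yang}, and we include the proofs.

Section \ref{sec:prelim} sets up the Hecke operators. Sections
\ref{sec:half} and \ref{sec:int} give the traces in half-integral and in
integral weight, and Section \ref{sec:compare} compares them.

\section{Preliminaries}\label{sec:prelim}

\begin{Notation}
Put $\Gamma=\SL(2,\Z)$, $\ee(x)=e^{2\pi ix}$ and $k=(r-1)/2+s$. The
hypotheses of the theorems say that $k\ge2$. Powers are principal, and
$\JS\cdot\cdot$ is the Kronecker symbol. Set
\begin{align*}
 \psi&=\JS{12}\cdot,& \epsilon_2&=-\JS8r,\quad \epsilon_3=-\JS{12}r
   &&\text{if }N=6,\\
 \psi&=\JS{-4}\cdot,& \epsilon_2&=\JS8r &&\text{if }N=2.
\end{align*}
For $e\mid N$ put $\epsilon_e=\prod_{p\mid e}\epsilon_p$, and let $V$ be
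the subspace of $S_{2k}^\new(N)$ on which each $W_e$ acts by $\epsilon_e$.
The letter $n$ always denotes a \emph{squarefree} positive integer prime
to $N$. In particular,
\begin{equation}\label{eq:24}
 r(n^2-1)\equiv0\pmod{24}.
\end{equation}
\end{Notation}

\subsection{The multiplier}
For an integral matrix $\gamma=\SM abcd$ with $c>0$ and $(c,d)=1$, put
\begin{equation}\label{eq:nu}
 \nu(\gamma)=\ee\left(\frac{r(c(a+d)+bd(1-c^2))}{24}\right)\times
 \begin{cases}
  \JS dc\ee\left(-\frac{rc}8\right),&c\text{ odd},\\[3pt]
  \JS c{|d|}\ee\left(\frac{r(d-1-cd)}8\right),&c\text{ even}.
 \end{cases}
\end{equation}
For $\gamma\in\Gamma$ put
$J_\gamma(\tau)=(c\tau+d)^s\eta(\gamma\tau)^r/\eta(\tau)^r$. The
transformation law of $\eta$ \cite[Chapter 4]{Knopp} says that
$J_\gamma(\tau)=\nu(\gamma)(c\tau+d)^{k+1/2}$ when $c>0$. We identify
$\cS_{r,s}$ with $\cS_{r,s}(1)=\eta^rM_s(1)$. Since $\eta$ has no zeros in
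the upper half-plane $\HH$ and $0<r<24$, this is the space of holomorphic
functions that vanish at $i\infty$ and satisfy
$f(\gamma\tau)=J_\gamma(\tau)f(\tau)$ for $\gamma\in\Gamma$.

Let $\beta_n=\SM{n^2}001$. Then $\MM_{n^2}=\Gamma\beta_n\Gamma$ is the set
of primitive integral matrices of determinant $n^2$.

\begin{Lemma}\label{lem:J}
There is a unique way to define $J_\gamma$ for $\gamma\in\MM_{n^2}$ so that
$J_{\beta_n}=n^{-k-1/2}$ and
$J_{\gamma\gamma'}(\tau)=J_\gamma(\gamma'\tau)J_{\gamma'}(\tau)$ whenever
one of $\gamma,\gamma'$ is in $\Gamma$ and the other is in $\MM_{n^2}$. If
$c>0$ and $(c,d)=1$, then
\begin{equation}\label{eq:J}
 J_\gamma(\tau)=\nu(\gamma)\left(\frac{c\tau+d}n\right)^{k+1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
We need $J_{\gamma_1}(n^2\tau)=J_{\gamma_2}(\tau)$ whenever
$\gamma_1\beta_n=\beta_n\gamma_2$ with $\gamma_1,\gamma_2\in\Gamma$. Up to a
common sign, $\gamma_1=\SM a{n^2b}cd$ and $\gamma_2=\SM ab{n^2c}d$ with
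$c\ge0$. The equality follows from \eqref{eq:24}, together with
\eqref{eq:nu} if $c>0$. If $(c,d)=1$, choose $\gamma_0\in\Gamma$ with the
same bottom row as $\gamma$. Then $\gamma=\SM1m01\beta_n\gamma_0$ for some
$m\in\Z$, so $J_\gamma=n^{-k-1/2}J_{\gamma'}$ with
$\gamma'=\SM1m01\gamma_0$. The matrices $\gamma$ and $\gamma'$ have the same
bottom row and are congruent modulo $n^2-1$, so $\nu(\gamma)=\nu(\gamma')$.
\end{proof}

By construction, $J_\gamma(\tau)((c\tau+d)/n)^{-s}$ is independent of $s$
for every $\gamma\in\MM_{n^2}$.

\subsection{Hecke operators}
Define an operator on $\cS_{r,s}(1)$ by
$$
 T_{n^2}f(\tau)=n^{k-3/2}\sum_{\gamma\in\Gamma\backslash\MM_{n^2}}
 J_\gamma(\tau)^{-1}f(\gamma\tau).
$$
As usual, $T_{m^2}T_{n^2}=T_{m^2n^2}$ for $(m,n)=1$. To see this, take coset
representatives $\beta_m\gamma$ with $\gamma\equiv1\pmod{n^2}$, for which
$\gamma\beta_n\in\beta_n\Gamma$.

For a prime $p$, coset representatives are $\beta_p$, the matrices
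$\SM1b0{p^2}$ with $0\le b<p^2$, and the matrices $\SM pb0p$ with $0<b<p$.
Applying \eqref{eq:J} to $\SM0{-1}10\gamma$, we find that $J_\gamma$ equals
$p^{k+1/2}\ee(rb/24)$ for the second kind and $\JS bp\ee(r(pb+3-3p)/24)$ for
the third. The sums over $b$ are a geometric sum and a quadratic Gauss sum.
They show that $T_{p^2}$ acts on the coefficients of $\sum a(m)q^{m/4N}$ by
$$
 a(m)\longmapsto a(p^2m)+\JS{2N(-1)^km}pp^{k-1}a(m)+p^{2k-1}a(m/p^2).
$$
Thus the $T_{p^2}$ are Shimura's operators \cite[Theorem 1.7]{Shimura} on
$\cS_{r,s}$. They commute and are self-adjoint for the Petersson product,
so $\cS_{r,s}$ has a basis of eigenforms.

\section{Traces of Hecke operators in half-integral weight}\label{sec:half}

\subsection{The residue theorem}
Let $\gamma=\SM abcd\in\MM_{n^2}$ have $c>0$ and trace $t=2n\cos\theta$,
where $0<\theta<\pi$. It has one fixed point $z\in\HH$, and
$cz+d=ne^{i\theta}$. Let $w_\gamma$ be the order of the stabilizer of $z$ in
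$\Gamma/\{\pm1\}$. By Lemma \ref{lem:J}, the number
$J_\gamma(z)e^{-i(k+1/2)\theta}$ depends only on the $\Gamma$-conjugacy
class of $\gamma$, and it equals $\nu(\gamma)$ if $(c,d)=1$. We denote it by
$\nu(\gamma)$ in all cases, and put
$$
 S(t)=\sum_{[\gamma]}\frac{\nu(\gamma)}{w_\gamma},
$$
where the sum is over the classes in $\MM_{n^2}$ with trace $t$ and $c>0$.

\begin{Proposition}\label{prop:residue}
There are numbers $C(n)$, independent of $s$ and with $C(1)=0$, such that
$$
 n^{3/2-k}\tr(T_{n^2}|\cS_{r,s})=\delta_{n,1}\frac{s+5}{12}+C(n)
 +\sum_{|t|<2n}\overline{S(t)}\,\frac{e^{-i(k-1/2)\theta}}{2i\sin\theta}.
$$
\end{Proposition}

\begin{proof}
The sum over $t$ is the same as
\begin{equation}\label{eq:fixed}
 \sum_{[\gamma]}\frac1{w_\gamma}\,\frac{J_\gamma(z)^{-1}}{1-e^{-2i\theta}},
\end{equation}
taken over all elliptic classes with $c>0$. If $n=1$, there is one class for
each of $t=0,\pm1$, and $J_\gamma(z)=e^{is\theta}$. So \eqref{eq:fixed} is
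$(-1)^{s/2}/4$ plus $1/3$, $-1/3$ or $0$ according as $s\equiv0$, $2$ or
$4\pmod6$, and the assertion is the usual formula for $\dim M_s(1)$.

Let $n>1$. Write $s=12\ell+s'$ with $s'\in\{0,4,6,8,10,14\}$, so that
$\dim M_s(1)=\ell+1\ge0$. Let $E_{s'}$ be the normalized Eisenstein series,
with $E_0=1$. Put $\phi=\eta^{r+24\ell}E_{s'}$ and
$$
 K(\tau,z)=\frac{\phi(\tau)}{\phi(z)}\cdot
 \frac{E_{14}(z)\eta(z)^{-24}}{j(z)-j(\tau)},\qquad
 \Phi(\tau)=\sum_{\gamma\in\Gamma\backslash\MM_{n^2}}
 J_\gamma(\tau)^{-1}K(\gamma\tau,\tau).
$$
Under $\Gamma$, the kernel $K$ transforms with the factor $J_\gamma(\tau)$ in
$\tau$ and with $(cz+d)^2J_\gamma(z)^{-1}$ in $z$. As $\MM_{n^2}$ contains
no multiple of an element of $\Gamma$, the function $\Phi$ is meromorphic,
and $2\pi i\,\Phi(\tau)\,d\tau$ is $\Gamma$-invariant. We compute the
residues of this differential.

The function $E_{14}/\phi$ is holomorphic on $\HH$, and
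$j'=-2\pi iE_{14}\eta^{-24}$. So the only poles of $K$ are simple poles along
the curves $z=\gamma\tau$, $\gamma\in\Gamma/\{\pm1\}$, with polar parts
$J_\gamma(\tau)^{-1}/(2\pi i(\gamma\tau-z))$. If we subtract these for the
finitely many curves through a given point, the remainder has no polar
divisor there and hence is holomorphic. It follows that, near $z\in\HH$,
$$
 2\pi i\,\Phi(\tau)=\sum_{\gamma\in\MM_{n^2}/\{\pm1\},\ \gamma z=z}
 \frac{J_\gamma(\tau)^{-1}}{\gamma\tau-\tau}+\text{a holomorphic function}.
$$
Normalize $\gamma$ by $c>0$. Its derivative at $z$ is $e^{-2i\theta}$, and it
commutes with the stabilizer of $z$. Passing to $\Gamma\backslash\HH$
divides the residue by $w_\gamma$. Therefore the residues on
$\Gamma\backslash\HH$ add up to the negative of \eqref{eq:fixed}.

At the cusp, put $\alpha=r/24$, $\tilde q=\ee(z)$ and $x=q/\tilde q$, with
$x^\alpha=\ee(\alpha(\tau-z))$. Near $q=\tilde q=0$, the difference
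$j(z)-j(\tau)$ is $(q-\tilde q)/(q\tilde q)$ times a holomorphic unit. In
view of the polar part on the diagonal,
$$
 K(\tau,z)=x^{\ell+\alpha}\left(\frac x{x-1}+qW(q,\tilde q)\right)
$$
with $W$ holomorphic at the origin. Expanding $W$ in $\tilde q$ gives
$$
 K(\tau,z)=\frac{x^\alpha}{x-1}+\sum_{m=0}^\ell f_m(\tau)\tilde q^{-m-\alpha}
 +O\bigl(|q|^\alpha|\tilde q|^{1-\alpha}\bigr),\qquad
 f_m=q^{m+\alpha}+O(q^{\ell+1+\alpha}).
$$
Each $f_m$ is a coefficient in the expansion of $K$ as $\tilde q\to0$, so it
is $\phi$ times a polynomial in $j$. Hence $f_0,\dots,f_\ell$ form a basis
of $\cS_{r,s}(1)$, and the trace of $T_{n^2}$ is the constant term of
$\sum_mq^{-m-\alpha}T_{n^2}f_m$.

Now use representatives $\gamma=\SM ab0d$ with $a,d>0$ in $\Phi$, and let
$\tau\to i\infty$. Each $J_\gamma$ is constant. If $a\ne d$, then
$x=\ee(\gamma\tau-\tau)$ tends to $0$ or $\infty$, and
$x^\alpha/(x-1)\to0$ because $0<\alpha<1$. If $a=d=n$, then
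$x=\ee(b/n)\ne1$, and $J_\gamma^{-1}x^\alpha/(x-1)$ is a constant
independent of $s$. Call the sum of these constants $-C(n)$. Then
$$
 \Phi(\tau)=n^{3/2-k}\sum_{m=0}^\ell q^{-m-\alpha}T_{n^2}f_m(\tau)-C(n)+o(1).
$$
So the differential $\Phi\,dq/q$ is meromorphic at the cusp, with residue
$n^{3/2-k}\tr T_{n^2}-C(n)$. The sum of all residues is zero, which proves
the proposition.
\end{proof}

\subsection{From conjugacy classes to residue classes}
For a negative discriminant $D$, let $h(D)$ be the number of classes of
primitive positive definite forms, except that $h(-3)=1/3$ and $h(-4)=1/2$.

Fix $t$ with $|t|<2n$, and put $D=t^2-4n^2$. The map
$\gamma\mapsto cx^2+(d-a)xy-by^2$ identifies classes of integral matrices
with trace $t$, determinant $n^2$ and $c>0$ with classes of positive
definite forms of discriminant $D$. Write such a form as $gQ$ with $Q$
primitive. Then $g$ divides the conductor of $D$, and $\gamma$ is primitive
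if and only if $(g,n)=1$. For fixed $g$, the weights $1/w_\gamma$ add up to
$h(D/g^2)$.

Write $g=2^jg'$ with $g'$ odd, and put $t'=t/2$. Since $D/g^2$ is a
discriminant, $t'$ is an odd integer if $j\ge1$, and $64\mid D$ if $j\ge2$.
Define $y_j$ and $\sigma_j$ by
$$
 \renewcommand{\arraystretch}{1.4}
 \begin{array}{c|cccc}
  &j=0&j=1&j=2&j\ge3\\ \hline
  y_j&3t&3t'&t'&t'\\
  \sigma_j&1&\JS2n&-(-1)^{D/64}&\JS2{t'}^j
 \end{array}
$$
For $A>0$ prime to $M=24n|D|$, put
$$
 \Psi_{t,g}(A)=\sigma_j\JS{t+2n}A\JS{2t}{g'}
 \ee\left(-\frac{rgAt}3\right)\ee\left(\frac{rg'A(y_j-1)}8\right).
$$
This is a function on $(\Z/M\Z)^\times$ modulo squares.

\begin{Lemma}\label{lem:Psi}
Suppose that $\gamma\in\MM_{n^2}$ corresponds to $gQ$, and that $Q$
represents an integer $A$ prime to $M$. Then $\nu(\gamma)=\Psi_{t,g}(A)$.
\end{Lemma}

\begin{proof}
After removing a square factor from $A$ and conjugating, we may assume that
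$c=gA$. Then $(c,n)=1$, so $(c,d)=1$ and \eqref{eq:nu} applies. We have
$2d\equiv t\pmod{g'}$ and
\begin{equation}\label{eq:square}
 d(t+2n)\equiv(d+n)^2\pmod A.
\end{equation}
Hence $\JS d{c'}=\JS{t+2n}A\JS{2t}{g'}$, where $c'=g'A$. Also
$3\mid b(1-c^2)$, because $3\mid c$ implies $3\mid g$. We split the first
exponential in \eqref{eq:nu} by $\frac1{24}=\frac38-\frac13$. For $j=0$ this
gives the lemma at once.

Let $j\ge1$ and $m=d-t'$. Then $m^2+bc=t'^2-n^2\equiv0\pmod8$, and $2^j$
divides $b$, $c$ and $2m$. So $m$ is even, and $4\mid m$ if $j\ge2$.
Conjugation by translations changes $d$ by arbitrary multiples of $c$. We
may therefore assume that $d>0$, and that $8\mid m$ unless $j=3$. Using
$ct\equiv2cd$ and $bc^2\equiv0\pmod8$, and quadratic reciprocity in the form
$\JS{c'}d\ee(r(d-1)/8)=\JS d{c'}\ee(rc'(d-1)/8)$, we get
$$
 \nu(\gamma)=\JS d{c'}\ee\left(-\frac{rct}3\right)
 \cdot\JS2d^j\ee\left(\frac{rc'(d-1)}8\right)
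 \cdot\ee\left(\frac{rd(c-b)}8\right).
$$
In the middle factor we may replace $d$ by $t'$, since for $j=3$ this factor
is unchanged by $d\mapsto d+4$. The last factor is $1$ for $j\ge3$. For
$j\le2$ we have $bc\equiv t'^2-n^2\pmod{64}$, so the last factor is
$-(-1)^{D/64}$ for $j=2$, and $\JS2{nt'}\ee(rc't'/4)$ for $j=1$.
\end{proof}

\begin{Lemma}\label{lem:mean}
Let $\langle\,\cdot\,\rangle$ denote the mean over $(\Z/M\Z)^\times$, and put
$$
 X(t)=\sum_gh(D/g^2)\,\langle\Psi_{t,g}\rangle,
$$
where $g$ runs over all divisors of the conductor of $D$. Then
$S(t)=X(t)+\ee(-r/4)\overline{X(-t)}$.
\end{Lemma}

\begin{proof}
A common prime factor of $g$ and $n$ divides $t$, and then
$\Psi_{\pm t,g}=0$. So let $(g,n)=1$. Consider the pairs
$([Q],A\bmod M)$, where $Q$ is a primitive positive form of discriminant
$D/g^2$ that represents $A$, and $(A,M)=1$. By composition of forms, they
make up a subgroup $R$ of the product of the class group and
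$(\Z/M\Z)^\times$. Every primitive form represents an integer prime to $M$,
so $R$ maps onto the class group. Every such $A$ has $\JS DA=1$, and every
prime $A\nmid M$ with $\JS DA=1$ is represented by some $Q$
\cite[\S2]{Cox}. By Dirichlet's theorem, $R$ maps onto the kernel of
$\JS D\cdot$, which has index $2$.

By Lemma \ref{lem:Psi}, the mean of $\nu$ over the class group and the mean
of $\Psi_{t,g}$ over this kernel are both the mean of one function on $R$.
So they are equal, and their value is
$\langle\Psi_{t,g}\rangle+\langle\JS D\cdot\Psi_{t,g}\rangle$. Replacing $t$
by $-t$ fixes $\sigma_j$ and changes the sign of $y_j$. Since
$\ee(rx/4)=\JS{-1}x\ee(r/4)$ for odd $x$, it follows that
$$
 \JS DA\Psi_{t,g}(A)=\ee(-r/4)\,\overline{\Psi_{-t,g}(A)}.
$$
Multiplying by $h(D/g^2)$ and summing over $g$ gives the lemma.
\end{proof}

\subsection{The Euler product}
Write a negative discriminant as $\Delta=F^2\Delta_0$ with $\Delta_0$
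fundamental, put $\chi_p=\JS{\Delta_0}p$, and define
$$
 H(\Delta)=\prod_{p\mid N}\frac{1-\chi_p}2
 \sum_{g\mid F,\ (g,N)=1}h(g^2\Delta_0).
$$
Recall \cite[Theorem 7.24]{Cox} that
$h(g^2\Delta_0)=h(\Delta_0)\prod_ph_p(\ord_pg)$, where $h_p(0)=1$ and
$h_p(m)=p^m-\chi_pp^{m-1}$ for $m\ge1$. With the convention $0^0=1$,
induction on $v$ gives
\begin{gather}
 \sum_{j=0}^v\chi_p^j\,h_p(v-j)=p^v,\label{eq:A}\\
 h_p(v)-(p-1)\sum_{m<v}h_p(m)=1-\chi_p
 \qquad\text{if }v\ge1\text{ or }\chi_p=0.\label{eq:B}
\end{gather}

\begin{Lemma}\label{lem:X}
We have $X(t)=0$ unless $t+2n=eu^2$ for positive integers $e\mid N$ and $u$.
In that case
$$
 X(t)=\psi(n)\,\mu(N/e)\,\epsilon_e\,u\sqrt e\,H(e^2u^2-4en).
$$
\end{Lemma}

\begin{proof}
The function $\Psi_{t,g}$ is the character $\JS{t+2n}\cdot$ times a function
of period $4N$. Its mean vanishes unless the conductor of the character
divides $4N$, that is, unless $t+2n=eu^2$ with $e\mid N$. Assume this, and
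put $\Delta=e^2u^2-4en=F^2\Delta_0$. Then
\begin{equation}\label{eq:Delta}
 D=u^2\Delta,\qquad 2te=\Delta+(eu)^2.
\end{equation}
When working at a prime $p$, we write $v=\ord_p(uF)$ and $u_p=p^{\ord_pu}$.

Factor $e=e_2e_3$ with $e_2\in\{\pm1,\pm2\}$ and $e_3\in\{1,-3\}$. Averaging
separately over $A$ modulo $8$ and modulo $3$, we obtain
$$
 \langle\Psi_{t,g}\rangle=\JS{2te}{g'}\cdot
 \JS{e_2}r\JS{e_3}2^j\sigma_j\,G(y_j-1)\cdot B,
$$
where
$$
 G(m)=\frac14\sum_{x=1,3,5,7}\JS{e_2}x\ee\left(\frac{mx}8\right),\qquad
 B=\begin{cases}
  \frac12\JS{-rt}3i\sqrt3,&3\mid e,\\
  1,&3\nmid e,\ 3\mid rgt,\\
  -\frac12,&3\nmid ergt.
 \end{cases}
$$
Hence the sum over $g\mid uF$ factors as $X(t)=h(\Delta_0)\prod_p\Lambda_p$,
with $B$ included in $\Lambda_3$ and
$$
 \Lambda_2=\JS{e_2}r\sum_{j=0}^v\JS{e_3}2^j\sigma_j\,G(y_j-1)\,h_2(v-j).
$$
We claim that
\begin{equation}\label{eq:local}
 \Lambda_p=u_p\sum_{m=0}^{\ord_pF}h_p(m)\quad(p\nmid N),\qquad
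 \Lambda_p=c_p\,u_p\,\frac{1-\chi_p}2\quad(p\mid N),
\end{equation}
with the following constants.
$$
 \renewcommand{\arraystretch}{1.5}
 \begin{array}{c|cccc}
  &e=1&e=2&e=3&e=6\\ \hline
  \JS{-1}nc_2&-1&\JS2r\sqrt2&\JS{-1}ri&\JS{-2}ri\sqrt2\\
  \JS n3c_3&-1&1&-\JS r3i\sqrt3&-\JS r3i\sqrt3
 \end{array}
$$
For both values of $N$ the table gives
$\prod_{p\mid N}c_p=\psi(n)\mu(N/e)\epsilon_e\sqrt e$. So the lemma follows
from \eqref{eq:local}, which we now prove.

\smallskip\noindent\emph{Primes not dividing $N$.}
For any odd $p$, put $Z_p=\sum_{j=0}^v\JS{2te}p^jh_p(v-j)$. If $p\nmid N$,
then $\Lambda_p=Z_p$. If $p\mid eu$, then $p\nmid F$, because $en$ is
squarefree. The symbol is then $\chi_p$ by \eqref{eq:Delta}, and $Z_p=u_p$
by \eqref{eq:A}. If $p\nmid eu$, then either $v=0$ or the symbol is $1$ by
\eqref{eq:Delta}, and $Z_p=\sum_{m\le v}h_p(m)$.

\smallskip\noindent\emph{The prime $3$, when $N=6$.}
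Note that $t\equiv eu^2+n\pmod3$. If $3\mid e$, then $t\equiv n$, $\chi_3=0$
and $\Lambda_3=BZ_3=Bu_3$, as required. If $3\nmid e$, the constant in the
table is $c_3=-\JS{en}3$. When $3\mid t$, we have $v=0$ and
$\chi_3=\JS{en}3=-1$, so both sides of \eqref{eq:local} are $1$. When
$3\nmid t$, we have
$$
 \Lambda_3=Z_3-\tfrac32h_3(v)=-u_3\frac{1-\chi_3}2.
$$
For $3\mid u$ this follows from $Z_3=3^v$, and it agrees with
\eqref{eq:local} because $c_3=\chi_3=\pm1$. For $3\nmid u$ we have
$e\equiv n$, so $c_3=-1$ and $3\mid\Delta$, and the formula is \eqref{eq:B}.

\smallskip\noindent\emph{The prime $2$, when $e$ is even.}
Here $G(m)=\frac12\JS{e_2}m\sqrt{e_2}$, which vanishes for even $m$. So only
$j=0$ contributes. As $\Delta/4\equiv2,3\pmod4$, we have $\chi_2=0$, $F$ is
odd, and $h_2(v)=u_2$. Finally, $3t-1$ is congruent to $2n-1$ or $2n-1-e$
modulo $8$, and in both cases $\JS{e_2}{3t-1}=\JS{-1}n$.

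\smallskip\noindent\emph{The prime $2$, when $e$ is odd.}
Here $G(y-1)=\JS2{ey}\sqrt{e_2}$ if $ey\equiv1\pmod4$, and $G(y-1)=0$
otherwise. Also $\JS{e_3}2=\JS2e$. So we must show that
$$
 L:=\sum_{\substack{0\le j\le v\\ ey_j\equiv1\ (4)}}
 \JS2e^j\JS2{ey_j}\sigma_j\,h_2(v-j)=-\JS{-1}{en}u_2\,\frac{1-\chi_2}2.
$$
If $u$ is odd, then $\Delta\equiv5$ and $ey_0\equiv3+2en\pmod8$. So $v=0$,
$\chi_2=-1$ and $L=-\JS{-1}{en}$. If $u=2u'$, put
$\Delta'=\Delta/4=e^2u'^2-en$. Then
$$
 D=16u'^2\Delta',\qquad et'\equiv u'^2+\Delta'\equiv2u'^2-en\pmod8.
$$

Suppose that $et'\equiv3\pmod4$. Then only $j=1$ contributes. Since
$\Delta'\equiv2,3\pmod4$, we have $\chi_2=0$ and $L=-\JS2{nt'}u_2/2$.
Moreover $en\equiv2u'^2+1\pmod4$ and $nt'\equiv2enu'^2-1\pmod8$. Hence
$\JS2{nt'}=(-1)^{u'}=\JS{-1}{en}$, as required.

Suppose that $et'\equiv1\pmod4$. Then $\Delta'\equiv1-u'^2\pmod4$ is a
discriminant, so $v\ge2$, and the terms with $j\ge2$ contribute. Put
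$$
 \kappa=\JS2{et'}=(-1)^{(u'^2+\Delta'-1)/4},\qquad
 \lambda=-\kappa\sigma_2=(-1)^{(u'^2-1)(\Delta'-1)/4}.
$$
For $j\ge3$ the coefficient of $h_2(v-j)$ is $\kappa^{j+1}$. This equals
$\lambda^{j+1}$: trivially for $j=3$, and for $j\ge4$ because then
$256\mid D$ and $\sigma_2=-1$. Thus
$$
 L=-\lambda\,h_2(v-2)+\sum_{j=3}^v\lambda^{j+1}h_2(v-j).
$$
If $u'$ is odd, then $\lambda=1$, $u_2=2$ and $en\equiv1\pmod4$. As
$4\mid\Delta'$, we have $v\ge3$ or $\chi_2=0$, and \eqref{eq:B} gives
$L=-(1-\chi_2)$. If $u'$ is even, then $\lambda=\chi_2=\pm1$, $u_2=2^{v-1}$,
$v\ge3$ and $en\equiv3\pmod4$. Now \eqref{eq:A} gives
$L=-\chi_2h_2(v-2)+2^{v-3}=2^{v-2}(1-\chi_2)$. Both values are the required
ones.
\end{proof}

For $e\mid N$ and $eu^2<4n$, define $0<\varphi<\pi$ by
$\cos\varphi=u\sqrt{e/(4n)}$, and put
$P_k(e,n,u)=\sin((2k-1)\varphi)/\sin\varphi$. Let
$$
 \Sigma_k(n)=\sum_{e\mid N}\mu(N/e)\,\epsilon_e
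 \sum_{u>0,\ eu^2<4n}H(e^2u^2-4en)\,P_k(e,n,u).
$$

\begin{Proposition}\label{prop:half}
We have
$$
 n^{1-k}\tr(T_{n^2}|\cS_{r,s})=\delta_{n,1}\frac{s+5}{12}
 +\frac{C(n)}{\sqrt n}-\psi(n)\Sigma_k(n).
$$
\end{Proposition}

\begin{proof}
By Lemmas \ref{lem:mean} and \ref{lem:X}, $X(t)$ is real and
$\overline{S(t)}=X(t)+\ee(r/4)X(-t)$. Changing $t$ to $-t$ changes $\theta$
to $\pi-\theta$, and $\ee(r/4)e^{-i(k-1/2)\pi}=-1$. So the sum in
Proposition \ref{prop:residue} is
$-\sum_tX(t)\sin((k-1/2)\theta)/\sin\theta$. If $t+2n=eu^2$ with $u>0$, then
$\theta=2\varphi$ and $\sin\theta=u\sqrt{e/n}\,\sin\varphi$. Lemma
\ref{lem:X} now gives the formula.
\end{proof}

\section{Traces of Hecke operators in integral weight}\label{sec:int}

We quote the Eichler--Selberg formula with Atkin--Lehner involutions
\cite{Hijikata,Yamauchi,SZ}; see also \cite[Theorem 4]{Popa}. Let
$e\mid N'\mid N$ and $k\ge2$. For our $n$, it reads
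\begin{align*}
 \tr(T_nW_e|S_{2k}(N'))
 &=-\frac{n^{k-1}}2\sum_{u\in\Z,\ eu^2<4n}P_k(e,n,u)
   \sum_{g\mid F}h(g^2\Delta_0)\prod_{p\mid N'/e}m_p(g)\\
 &\quad-\frac{\delta_{e,1}}2\sum_{ad=n}\min(a,d)^{2k-1}\prod_{p\mid N'}2
  +\delta_{en,1}\frac{2k-1}{12}\prod_{p\mid N'}(p+1).
\end{align*}
Here $e^2u^2-4en=F^2\Delta_0$ as before, $a,d>0$, and $m_p(g)$ is $2$ if
$p\mid g$ and $1+\chi_p$ otherwise.

\begin{Proposition}\label{prop:int}
We have
$$
 n^{1-k}\tr(T_n|V)=\delta_{n,1}\frac{2k-1}{24}
 +\frac{(-1)^k}2\sum_{e\mid N}\mu(N/e)\,\epsilon_eH(-4en)-\Sigma_k(n).
$$
\end{Proposition}

\begin{proof}
Let $\omega$ count prime factors. By \cite{AL}, a newform of level
$N''\mid N'$ generates a subspace of $S_{2k}(N')$ of dimension
$2^{\omega(N'/N'')}$, on which $T_n$ is a scalar. If $e\mid N''$, then $W_e$
acts on this subspace by its eigenvalue on the newform. Otherwise its trace
there is zero. Hence
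$$
 \tr(T_nW_e|S_{2k}^\new(N))=\sum_{e\mid N'\mid N}(-2)^{\omega(N/N')}
 \tr(T_nW_e|S_{2k}(N')).
$$
The effect is to take $N'=N$ in the quoted formula and subtract $2$ from
every factor of the three products. The second term disappears. The third
becomes $2^{\omega(N)}\delta_{en,1}(2k-1)/24$. In the first, the sum over
$g$ becomes $2^{\omega(N)}\mu(N/e)H(e^2u^2-4en)$, since $\chi_p=0$ and
$p\nmid F$ for $p\mid e$. Now apply the projector
$2^{-\omega(N)}\sum_e\epsilon_eW_e$ onto $V$, and note that $P_k$ is even
in $u$ with $P_k(e,n,0)=(-1)^{k-1}$.
\end{proof}

\section{Comparison of traces}\label{sec:compare}

\begin{Proposition}\label{prop:equal}
For all squarefree $n$ prime to $N$, we have
$\tr(T_{n^2}|\cS_{r,s})=\psi(n)\tr(T_n|V)$.
\end{Proposition}

\begin{proof}
For $n=1$, Propositions \ref{prop:half} and \ref{prop:int} give
$$
 |\dim V-\dim\cS_{r,s}|\le\frac{|r-12|}{24}+\frac12\sum_{e\mid N}H(-4e).
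$$
The last sum is $\frac14+0+\frac16+\frac12$ if $N=6$, and $\frac14+\frac12$
if $N=2$. So the right-hand side is at most $11/12$, and the dimensions are
equal.

Let $n>1$. The parity of $k$ depends only on $r$, so the same propositions
show that
$$
 n^{1-k}\bigl(\tr(T_{n^2}|\cS_{r,s})-\psi(n)\tr(T_n|V)\bigr)
$$
is independent of $s$, as long as $k\ge2$. Take $s=2$, for which $k\ge2$.
Then $\cS_{r,2}=0$ because $M_2(1)=0$, and $V=0$ by the equality of
dimensions. Hence the difference is zero for every $s$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
For $p\nmid N$, let $t_p$ act as $T_{p^2}$ on $\cS_{r,s}$ and as
$\psi(p)T_p$ on $V$. The second module is $V\otimes\psi$. Both modules have
bases of eigenvectors. By Proposition \ref{prop:equal}, a polynomial of
degree at most one in each $t_p$ has the same trace on both.

Consider the finitely many systems of eigenvalues that occur in either
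module, and call two of them close if they differ at only finitely many
primes. Fix one system $\lambda$ and a prime $p_0\nmid N$. For each system
$\lambda'$ not close to $\lambda$, choose a prime $p=p(\lambda')$ with
$\lambda'_p\ne\lambda_p$. We take these primes distinct, different from
$p_0$, and so large that all systems close to $\lambda$ agree with $\lambda$
at them. Then
$$
 \Pi=\prod_{\lambda'}\frac{t_p-\lambda'_p}{\lambda_p-\lambda'_p},
 \qquad p=p(\lambda'),
$$
projects each module onto the sum of the eigenspaces of systems close to
$\lambda$. Its two ranks are equal, and they are not both zero. Its rank on
$V$ is at most one, since a newform is determined by almost all of its
eigenvalues \cite{AL}. So each module has exactly one eigenline whose system
is close to $\lambda$. The traces of $\Pi t_{p_0}$ show that these two lines
have the same eigenvalue at $p_0$, which was arbitrary. Thus the eigenlines
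of the two modules correspond bijectively, with equal eigenvalues, and
$\cS_{r,s}\simeq V\otimes\psi$.

Finally, let $f=\sum a(m)q^m\in\cS_{r,s}$ be an eigenform, and let
$f^*\in V$ be the corresponding normalized newform. We have $a(m)=0$ unless
$(m,N)=1$. For squarefree $m$, the Euler product for
$\sum_{l\ge1}a(ml^2)l^{-z}$ in \cite[Theorem 1.9]{Shimura} says that the
$m$th Shimura lift of $f$ is $a(m)\,f^*\otimes\psi$. It also shows that
$a(m)\ne0$ for some squarefree $m$. A generic linear combination of finitely
many Shimura lifts is therefore nonzero on every eigenline, and so it is an
isomorphism $\cS_{r,s}\to V\otimes\psi$.
\end{proof}

\end{document}
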